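\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\FW}[1]{\textnormal{(FW$_{#1}$)}}
\newcommand{\FC}[1]{\textnormal{(FC$_{#1}$)}}
\newcommand{\dc}{\delta_{\square}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\title[Fixed point properties for wreath products]{On Finite-Dimensional Fixed Point Properties for Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
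For every $n$, we determine which permutational wreath products $A\wr_X B$ have a fixed point whenever they act on an $n$-dimensional CAT(0) cube complex. The case $n=1$ is a theorem of Cornulier and Kar. For countable $A$, we do the same for all isometric actions on complete $n$-dimensional CAT(0) spaces. Both results come from an additivity theorem: if finitely generated groups with finite abelianisation have commuting actions on such a space, and none of them fixes a point, then the dimension is at least the sum of the dimensions that the groups require separately. We also treat the hereditary versions of these properties.
\end{abstract}

\maketitle

\section{Introduction}

Serre's Property (FA), the fixed point property for trees \cite{Serre}, has two natural analogues in each dimension. By a {\it Hadamard space} we mean a nonempty complete CAT(0) space. Its {\it dimension} is the geometric dimension of Kleiner \cite{Kleiner}, that is, the supremum of the covering dimensions of its compact subsets. A group $G$ has
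\begin{itemize}
\item {\it Property} \FW{n} if every action of $G$ by automorphisms on a CAT(0) cube complex of dimension at most $n$ has a fixed point;
\item {\it Property} \FC{n} if every isometric action of $G$ on a Hadamard space of dimension at most $n$ has a fixed point.
\end{itemize}
The spaces need not be locally compact, and parabolic isometries are allowed. All groups have both properties for $n=0$. Property \FC{n} implies \FW{n}, and \FW{1} is (FA). We write $\dc(G)$ and $\delta(G)$ for the least $n$ such that \FW{n}, respectively \FC{n}, fails, with the value $\infty$ if there is no such $n$. For instance,
\begin{enumerate}
\item groups with Kazhdan's Property (T) have $\dc=\infty$ \cite{NR};
\item the affine Coxeter group $\widetilde A_n$ has $\dc=n+1$ for $n\ge 2$ \cite{Gen};
\item the first Grigorchuk group has $\delta=\infty$ \cite{IK}.
\end{enumerate}
A group has {\it uncountable cofinality} if it is not the union of a strictly increasing sequence of subgroups. This is implied by (FA), and for countable groups it means finite generation.

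We compute these invariants for wreath products. Given groups $A,B$ and a $B$-set $X$, we write
$$A\wr_X B=A^{(X)}\rtimes B,\qquad A^{(X)}=\bigoplus_{x\in X}A_x,$$
where $B$ permutes the copies $A_x$ of $A$. When $X=B$ we omit the subscript.

\begin{theorem}\label{main}
Let $G=A\wr_X B$, with $A\ne\{1\}$ and $X\neq\emptyset$. Let $m\in\{1,2,\dots,\infty\}$ be the least size of a $B$-orbit in $X$. For every $n\ge1$, the following are equivalent:
\begin{itemize}
\item $G$ has Property \FW{n};
\item $B$ has Property \FW{n}, $A$ has Property \FW{\lfloor n/m\rfloor}, and
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{$X$ has finitely many $B$-orbits, and $A$ has}\\
\text{finite abelianisation and uncountable cofinality.}
\end{gathered}
\end{equation}
\end{itemize}
If $A$ is countable, the same equivalence holds with \FC{n} and \FC{\lfloor n/m\rfloor} in place of \FW{n} and \FW{\lfloor n/m\rfloor}.
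\end{theorem}

Here $n/\infty=0$. In other words, $\dc(G)=\delta(G)=1$ when \eqref{star} fails, and otherwise
$$\dc(G)=\min\{\dc(B),\,m\,\dc(A)\},\qquad \delta(G)=\min\{\delta(B),\,m\,\delta(A)\},$$
the second formula being for countable $A$.

For $n=1$ and $m\ge2$, the cubical statement is the main theorem of Cornulier and Kar \cite[Theorem~1.1]{CK}. They assumed that there are finitely many orbits, which Leemann and Schneeberger \cite{LS} showed to be necessary. In infinite dimension the answer is different: $G$ has the fixed point property (FW) for all CAT(0) cube complexes if and only if $A$ and $B$ have it and $X$ is finite \cite{Cor,LS}.

In between, the closest results are due to Bridson. He proved that if $A$ is finitely generated with finite abelianisation and $B$ is finite, then every action of $A\wr B$ by {\it semisimple} isometries on a Hadamard space of covering dimension less than $|B|$ has a fixed point \cite[Theorem~B]{Br1}. In \cite[Section~4]{Br2} he allows parabolic isometries, but needs generators of $A$ that are known to have fixed points, such as torsion elements. Genevois \cite{Gen} characterised \FW{n} among finitely generated groups without non-abelian free subgroups, and treated in particular $D_\infty\wr_X B$ for finite transitive permutation groups $B$. Hou, Izeki, Ji, Karlsson and Wu \cite{HIJKW} showed that $\delta$ is determined by Euclidean actions when the group is finitely generated and amenable. Theorem~\ref{main} needs none of these hypotheses on the groups or the isometries, and it gives the exact dimension. In the situation of \cite[Theorem~B]{Br1}, it removes semisimplicity and replaces $|B|$ by $|B|\,\delta(A)$.

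Most of the work goes into the following statement about direct products.

\begin{theorem}\label{add}
Let $A_1,\dots,A_m$ be groups with finite abelianisation. Let $A_1\times\dots\times A_m$ act isometrically on a Hadamard space $Y$, in such a way that no $A_i$ has a fixed point.
\begin{enumerate}
\item If each $A_i$ is finitely generated, then $\dim Y\ge\sum_i\delta(A_i)$.
\item If each $A_i$ has uncountable cofinality and the action is by automorphisms of a finite-dimensional CAT(0) cube complex, then $\dim Y\ge\sum_i\dc(A_i)$.
\end{enumerate}
\end{theorem}

Product actions show that both bounds are sharp.

\begin{definition}
A group has {\it hereditary} Property \FW{n}, or \FC{n}, if each of its subgroups of finite index has that property.
\end{definition}

The next result extends the characterisation of hereditary (FA) in \cite{CK} to all dimensions.

\begin{theorem}\label{her}
Let $G=A\wr_X B$, with $A\ne\{1\}$ and $X\ne\emptyset$, and suppose that all $B$-orbits in $X$ are infinite. For every $n\ge1$, the following are equivalent:
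\begin{itemize}
\item $G$ has hereditary Property \FW{n};
\item $B$ has hereditary Property \FW{n} and \eqref{star} holds.
\end{itemize}
If $A$ is countable, the same holds for \FC{n}.
\end{theorem}

Theorem~\ref{add} also applies beyond wreath products.

\begin{corollary}\label{branch}
A finitely generated branch group has Property \FC{n} for all $n$ if and only if none of its finite index subgroups maps onto $\Z$.
\end{corollary}

For amenable groups this alternative is proved in \cite{HIJKW}. For actions of branch groups on trees, see \cite{DG}.

\begin{example}
Let $A$ be any nontrivial finitely generated group with finite abelianisation, for instance a free product of two torsion-free perfect groups. If $B$ is the first Grigorchuk group, then $A\wr B$ fixes a point whenever it acts isometrically on a finite-dimensional Hadamard space. The group $A\wr\mathrm{SL}_3(\Z)$ has \FW{n} for all $n$, but not (FW). For an example with finite orbits, $\dc(\widetilde A_2\wr\Z/m\Z)=3m$.
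\end{example}

\begin{remark}
Neither hypothesis on the groups in Theorem~\ref{add} can be omitted. The group $\Z\times\Z$ acts on a line with both factors translating. If $A$ is countably infinite, perfect and locally finite, then $A\times A$ acts on a tree with finite vertex stabilisers.
\end{remark}

Our proof of Theorem~\ref{add}(1) uses finite generation in order to take ultralimits, so we leave the following open.

\begin{question}
Does the statement on \FC{n} in Theorem~\ref{main} hold for uncountable $A$?
\end{question}

\section{Property \FC{n}}

This section contains the proof of Theorem~\ref{add}(1). A {\it $\Gamma$-space} is a Hadamard space $Y$ with an isometric action of the group $\Gamma$, and $Y^\Gamma$ is its set of fixed points. We use the following standard facts freely; see \cite[II.2]{BH} and \cite[Theorem~14]{Monod}.
\begin{itemize}
\item The projection onto a nonempty closed convex subset is $1$-Lipschitz. It is equivariant if the subset is invariant.
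\item If the orbit of $p$ lies in a closed ball centred at $p$, then this ball contains a fixed point, namely the circumcentre of the orbit.
\item A family of bounded closed convex subsets with the finite intersection property has a common point. In particular, a continuous convex function with bounded sublevel sets attains its infimum.
\end{itemize}

We measure dimension by means of convex functions, in the spirit of the barycentric simplices of \cite{Kleiner}.

\begin{definition}
Let $r\ge0$. An {\it $r$-frame} on a Hadamard space $Y$ consists of Lipschitz convex functions $f_0,\dots,f_r\colon Y\to\R$ and points $q_0,\dots,q_r$ such that
$$\max_l f_l\ge0\ \text{ on }Y,\qquad f_l(q_j)<0\ \text{ for }l\ne j.$$
A frame on a $\Gamma$-space is {\it invariant} if the functions $f_l$ are $\Gamma$-invariant. The points $q_j$ need not be fixed.
\end{definition}

The zero function gives an invariant $0$-frame on every $\Gamma$-space.

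\begin{lemma}\label{dim}
For a Hadamard space $Y$ and $r\ge1$, the following are equivalent:
\begin{itemize}
\item[(a)] $\dim Y\ge r$;
\item[(b)] for some $c>0$ and $p_0,\dots,p_r\in Y$, the functions $d(\cdot,p_l)-c$ are the functions of an $r$-frame;
\item[(c)] $Y$ has an $r$-frame.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a). By \cite[Theorem~A]{Kleiner}, the space of directions at some point $p$ contains an isometric copy of the unit sphere $S^{r-1}$. So the complete tangent cone $T_p$, which is CAT(0), contains a Euclidean subcone $\R^r$. Let $v_0,\dots,v_r\in\R^r$ be unit vectors forming a regular simplex, and put $w_j=-v_j/r$. Then $|v_l-w_j|=\sqrt{1-r^{-2}}$ for $l\ne j$. Moreover $\max_l d(\cdot,v_l)\ge1$ on $\R^r$, hence on $T_p$ by projection.

Choose $\eps>0$ with $\sqrt{1-r^{-2}}+2\eps<1-\eps$. Choose constant speed geodesics $\alpha_l,\beta_j$ from $p$ whose initial velocities are within $\eps$ of $v_l,w_j$. The logarithm map $Y\to T_p$ is $1$-Lipschitz, so $\max_l d(\cdot,\alpha_l(t))\ge t(1-\eps)$ on $Y$. As $t\to0$, the ratio $d(\alpha_l(t),\beta_j(t))/t$ tends to the distance between the velocities, which is less than $1-\eps$ for $l\neq j$. So (b) holds for small $t$, with $p_l=\alpha_l(t)$, $q_j=\beta_j(t)$ and $c=t(1-\eps)$.

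Clearly (b) implies (c). Assume (c). Let $\Delta$ be the $r$-simplex and $\Delta_l$ the facet opposite to its $l$th vertex. Iterated geodesic coning gives a continuous map $\sigma\colon\Delta\to Y$ sending each face into the convex hull of the corresponding points $q_j$. Since $f_l<0$ on $\sigma(\Delta_l)$, the compact sets $\sigma(\Delta_l)$ have no common point. Define $\varphi\colon\sigma(\partial\Delta)\to\partial\Delta$ by taking barycentric coordinates proportional to the distances to these sets. Then $\varphi\circ\sigma$ preserves each facet, so it is homotopic to the identity of $\partial\Delta$. If $\sigma(\Delta)$ had covering dimension less than $r$, then $\varphi$ would extend to a map $\sigma(\Delta)\to\partial\Delta$ by \cite[Theorem~VI.4]{HW}, and the sphere $\partial\Delta$ would be contractible. This proves (a).
\end{proof}

We deduce a well-known form of Helly's theorem. Its use for fixed point problems goes back to \cite{Serre,Farb}; see also \cite{Br2}.

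\begin{lemma}\label{helly}
Let $Y$ be a Hadamard space of dimension at most $n$, and let $K\subset Y$ be a closed ball. Consider a family of closed convex subsets such that any $n+1$ or fewer of them have a common point in $K$. Then the whole family has a common point.
\end{lemma}

\begin{proof}
Intersect all the sets with $K$. It is enough to check the finite intersection property. If it fails, take a minimal finite subfamily $C_0,\dots,C_r$ with empty intersection, so that $r>n$. The function $\max_l d(\cdot,C_l)$ attains its infimum $\eps$, which is therefore positive. The functions $d(\cdot,C_l)-\eps$ then give an $r$-frame, contradicting Lemma~\ref{dim}.
\end{proof}

The next lemma plays the role of the joins of nerves in \cite[Section~4]{Br2}.

\begin{lemma}\label{prod}
If $\Gamma$-spaces $T$ and $Z$ have an invariant $r$-frame and an invariant $s$-frame respectively, then $T\times Z$ has an invariant $(r+s)$-frame.
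\end{lemma}

\begin{proof}
Let the frames be $(f_l,q_l)$ and $(g_k,v_k)$. The infimum of $f_0$ on the set where $f_1,\dots,f_r$ are all negative is nonnegative. Subtracting it from $f_0$, we may assume it is zero, and we do likewise for $g_0$. Pick $\eps>0$ with $f_0(q_l)<-\eps$ and $g_0(v_k)<-\eps$ for all $l,k\ge1$. We can now choose $q_0$ and $v_0$ anew so that $f_0(q_0)<\eps$ and $g_0(v_0)<\eps$. Then the functions $f_0+g_0$, $f_l$, $g_k$ ($l,k\ge1$), with the respective points $(q_0,v_0)$, $(q_l,v_0)$, $(q_0,v_k)$, form an invariant frame.
\end{proof}

For the rest of the section, all groups are finitely generated. If $\Gamma$ has a finite generating set $S$, we put
$$D_\Gamma(y)=\max_{s\in S}d(sy,y)$$
on every $\Gamma$-space. This function is convex and $2$-Lipschitz. It is invariant under isometries commuting with $\Gamma$, and it does not increase under projection onto a $\Gamma$-invariant closed convex set. For a direct product we use the union of the generating sets of the factors.

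Fix a nonprincipal ultrafilter $\omega$ on the positive integers. If $\lambda_k>0$ and $y_k\in Y$ are such that $\lambda_kD_\Gamma(y_k)$ is bounded, then $\lim_\omega(Y,\lambda_kd,y_k)$ is a $\Gamma$-space, which we call an {\it ultralimit of $Y$}. The following notion makes it easy to iterate this construction.

\begin{definition}
A $\Gamma$-space $Y'$ is a {\it limit} of a $\Gamma$-space $Y$ if, for all finite sets $P\subset Y'$ and $F\subset\Gamma$ and all $\eps>0$, there are $\lambda>0$ and $\varphi\colon P\to Y$ with
$$|\lambda\, d(g\varphi(p),\varphi(q))-d(gp,q)|<\eps\qquad(g\in F,\ p,q\in P).$$
\end{definition}

Ultralimits and nonempty invariant closed convex subsets of $Y$ are limits of $Y$. A limit of a limit is a limit, and a limit remains one when the actions are restricted to a subgroup.

\begin{lemma}\label{lim}
Let $Y'$ be a limit of $Y$. Every finite subset of $Y'$ lies in an invariant closed convex subset that embeds, isometrically and equivariantly, into an ultralimit of $Y$. Moreover $\dim Y'\le\dim Y$.
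\end{lemma}

\begin{proof}
The closed convex hull of finitely many orbits is separable. Exhaust $\Gamma$ and a countable invariant dense subset of this hull by finite sets, and apply the definition with $\eps=1/k$. The resulting map $p\mapsto(\varphi_k(p))_k$ extends by continuity to the required embedding into an ultralimit $Y_\omega$.

Suppose that $\dim Y'\ge r\ge1$, and take $c,p_l,q_j$ as in Lemma~\ref{dim}(b). Apply the first assertion to these points, and write $p_l=(p_{l,k})$ and $q_j=(q_{j,k})$ in $Y_\omega$. Projecting onto the embedded hull shows that $\max_l d(\cdot,p_l)\ge c$ on all of $Y_\omega$. Choose $c'<c$ with $d(p_l,q_j)<c'$ for $l\ne j$. For $\omega$-almost all $k$, we then have $\max_l\lambda_kd(\cdot,p_{l,k})\ge c'$ on $Y$, and $\lambda_kd(p_{l,k},q_{j,k})<c'$ for $l\neq j$. Thus $\dim Y\ge r$.
\end{proof}

A {\it minimal set} in an $A$-space is a subset that is minimal among nonempty invariant closed convex subsets. Every invariant continuous convex function is constant on a minimal set, as one sees from its sublevel sets. Minimal sets need not exist, but they do exist in a suitable ultralimit.

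\begin{lemma}\label{minimal}
Every $A$-space $Q$ contains a sequence $(y_k)$ with $D_A(y_k)\to\inf_Q D_A$ such that, in $Q_\omega=\lim_\omega(Q,d,y_k)$, the closed convex hull of the orbit of $y=(y_k)$ is a minimal set.
\end{lemma}

\begin{proof}
Define {\it words} recursively: each $a\in A$ is a word, and if $u,v$ are words then so is the formal expression $u*v$. For a point $z$ of an $A$-space, put $a(z)=az$, and let $(u*v)(z)$ be the midpoint of $u(z)$ and $v(z)$. The points $w(z)$ are dense in the closed convex hull of $Az$. Enumerate the compound words as $w_i=u_i*v_i$ ($i\ge1$), each one after its proper compound subwords. Put
$$\ell_0(z)=D_A(z),\qquad \ell_i(z)=d(u_i(z),v_i(z)),\qquad\ell=(\ell_i)_{i\ge0}.$$
There are constants $c_i$ with $0\le\ell_i\le c_i\ell_0$. Let $K$ be the closure of $\ell(Q)$ in the product topology. The sets $\{t\in K:t_0\le R\}$ are compact. By minimising the coordinates one after another, we see that $K$ has a lexicographically least element. Choose $y_k\in Q$ such that $\ell(y_k)$ converges to it. For every $z=(z_k)$ in $Q_\omega$ we have $\ell(z)=\lim_\omega\ell(z_k)\in K$, so $\ell(y)\le\ell(z)$ lexicographically.

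Let $Z$ be the closed convex hull of $Ay$, let $\pi$ be the projection onto a nonempty invariant closed convex set $C\subset Z$, and put $z=\pi(y)$. We have $\ell_0(z)\le\ell_0(y)$, hence equality. We show by induction that
$$\ell_i(z)=\ell_i(y)\quad\text{and}\quad\pi(w_i(y))=w_i(z)\qquad(i\ge1).$$
By equivariance and the induction hypothesis, $\pi$ sends $u_i(y),v_i(y)$ to $u_i(z),v_i(z)$. Hence $\ell_i(z)\le\ell_i(y)$, and equality follows because the earlier coordinates agree. A $1$-Lipschitz map that preserves the distance between two points sends their midpoint to the midpoint of their images. This completes the induction.

So $\pi$ preserves all distances between the points $w(y)$, and is therefore isometric on $Z$. Since $\pi\circ\pi=\pi$, it is the identity on $Z$, and $C=Z$.
\end{proof}

The following splitting is due to Monod \cite{Monod}. We include the argument for the version that we need.

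\begin{lemma}\label{monod}
Let $Y$ be an $(A\times H)$-space, where $H$ has finite abelianisation, and let $Z\subset Y$ be a minimal set for $A$. Then the closure of the union of all minimal sets for $A$ is convex and invariant. It is equivariantly isometric to a product $Z\times T$, where $A$ acts only on $Z$ and $H$ acts only on $T$.
\end{lemma}

\begin{proof}
If $Z_1,Z_2$ are minimal sets, the distance to each is constant on the other. By the Sandwich Lemma \cite[II.2.12]{BH}, their convex hull is isometric to $Z_1\times[0,d(Z_1,Z_2)]$. So the projection $Z_1\to Z_2$ is an $A$-equivariant isometry, and every slice $Z_1\times\{t\}$ is minimal. In particular the union $U$ of the minimal sets is convex.

An isometry of a minimal set that commutes with $A$ has constant displacement, that is, it is a Clifford translation. This applies to a composite of projections $\tau\colon Z_1\to Z_2\to Z_3\to Z_1$. If $\tau$ were nontrivial, it would translate a line $L$. The images of $L$ in $Z_2$ and $Z_3$ are lines parallel to $L$, and the composite of the projections around three parallel lines is the identity \cite[II.2.15]{BH}. So $\tau$ is trivial.

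Consequently the projection $\pi_Z$ identifies $U$ isometrically with $Z\times T_0$, where $T_0$ is the set of minimal sets with the distance $d(Z_1,Z_2)$. An element $h\in H$ acts on this product by $(z,t)\mapsto(\pi_Z(hz),ht)$. The action of $H$ on $Z$ is by Clifford translations. These form a real vector space \cite[II.6.15]{BH}, so this action is trivial. Take for $T$ the completion of $T_0$.
\end{proof}

\begin{proposition}\label{split}
Let $Y$ be an $(A\times H)$-space with an invariant $r$-frame, where $H$ has finite abelianisation. Then $Y$ has a limit $Z\times T$, where $A$ acts only on $Z$, $H$ acts only on $T$, and $T$ has an $H$-invariant $r$-frame. If $\inf_YD_A>0$ then $Z^A=\emptyset$, and if $\inf_Y D_A=0$ then $Z$ is a point.
\end{proposition}

\begin{proof}
Let $(f_l,q_l)$ be the frame. Let $Q\subset Y^{r+1}$ be the set of tuples $(y_0,\dots,y_r)$ such that, for all $j$ and $l$,
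$$f_l(y_j)\le f_l(q_j),\qquad D_H(y_j)\le D_H(q_j),\qquad d(y_j,y_l)\le d(q_j,q_l).$$
It is nonempty, closed, convex and invariant under the diagonal action of $A$. Let $(y_{0,k},\dots,y_{r,k})$ be the sequence in $Q$ given by Lemma~\ref{minimal}. Then $Y_\omega=\lim_\omega(Y,d,y_{0,k})$ is an $(A\times H)$-space containing the points $q_j'=(y_{j,k})_k$, and $Q_\omega\subset Y_\omega^{r+1}$.

We have $0\le f_l(y_{l,k})\le f_l(q_l)$, because the other functions are negative at $y_{l,k}$. Hence the $f_l$ have finite limits on $Y_\omega$. Together with the points $q_j'$, these limits form an invariant $r$-frame.

The tuple $(q_0',\dots,q_r')$ lies in a minimal set $\widehat Z$ for $A$. Let $Z_j\subset Y_\omega$ be the closure of the $j$th coordinate projection of $\widehat Z$; it is convex and $A$-invariant. If $C\subset Z_j$ is nonempty, closed, convex and $A$-invariant, then the distance from the $j$th coordinate to $C$ is constant on $\widehat Z$ and has infimum zero, so $C=Z_j$. Thus each $q'_j$ lies in a minimal set, and therefore in the subspace $Z\times T\subset Y_\omega$ given by Lemma~\ref{monod}. The functions of the frame are constant on each $Z\times\{t\}$, so the frame descends to $T$.

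If $\inf_YD_A>0$, then $A$ has no fixed point in $Y_\omega$, hence none in $Z$. If $\inf_YD_A=0$, then projecting diagonal tuples onto $Q$ gives $\inf_QD_A=0$. So $q'_0$ is fixed by $A$, and the minimal sets are points.
\end{proof}

The remaining difficulty is that a group without fixed points in $Y$ may acquire one in a limit. The next proposition deals with this by returning to $Y$ at a smaller scale while keeping the frame. For $r=0$ it is the familiar rescaling argument, see \cite[3.8]{Gromov}. Ultralimits and Busemann characters are combined for a related purpose in \cite[Section~2]{HIJKW}.

\begin{proposition}\label{zoom}
Let $\Gamma$ have finite abelianisation, and let $Y$ be a $\Gamma$-space with $Y^\Gamma=\emptyset$. If some limit of $Y$ has an invariant $r$-frame, then some limit $Y'$ of $Y$ has an invariant $r$-frame and satisfies $\inf_{Y'}D_\Gamma>0$.
\end{proposition}

\begin{proof}
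Write $D=D_\Gamma$. If $r=0$, fix $p\in Y$ and let $z_k$ minimise $D+d(\cdot,p)/k$. Then $D\ge D(z_k)-d(\cdot,z_k)/k$, so $D\ge1$ on $\lim_\omega(Y,d/D(z_k),z_k)$.

Let $r\ge1$. We may assume that $\inf D=0$ on the given limit. Proposition~\ref{split}, with $A=\Gamma$ and $H=\{1\}$, gives a limit of $Y$ with trivial action and with an $r$-frame. By Lemmas~\ref{dim} and~\ref{lim}, there are an ultralimit $Y_\omega$ of $Y$, a number $c>0$ and $\Gamma$-fixed points $p_l=(p_{l,k})$, $q_j=(q_{j,k})$ in $Y_\omega$ such that
$$F:=\max_l d(\cdot,p_l)\ge c,\qquad d(p_l,q_j)<c\quad(l\ne j).$$
As before, the first inequality holds on all of $Y_\omega$ by projection. Let $d_k=\lambda_kd$ be the metrics defining $Y_\omega$, and put $D_k=\lambda_kD$ and $F_k=\max_ld_k(\cdot,p_{l,k})$. Let $z_k\in Y$ minimise $F_k+D_k$, and put $\rho_k=D_k(z_k)$. Since $Y^\Gamma=\emptyset$, we have $\rho_k>0$.

\begin{itemize}
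\item We first locate the points $z_k$. Comparison with $p_{0,k}$ shows that $z=(z_k)$ is a point of $Y_\omega$, and this point minimises $F+D$. Projection onto $Y_\omega^\Gamma$ does not increase $F$, so $D(z)=0$. Hence $\lim_\omega\rho_k=0$, and $z$ minimises $F$ on $Y_\omega^\Gamma$. If $d(z,p_j)<F(z)$ for some $j$, then moving slightly from $z$ towards $q_j$ would decrease $F$, by convexity for the terms $l\ne j$ and by continuity for the term $j$. So $d(z,p_l)=F(z)\ge c$ for all $l$. In particular $z\ne q_j$ for all $j$.

\item Put $Y'=\lim_\omega(Y,d_k/\rho_k,z_k)$, with base point $o$, so that $D(o)=1$. For $y=(y_k)\in Y'$ define
$$b_l(y)=\lim_\omega\frac{d_k(y_k,p_{l,k})-d_k(z_k,p_{l,k})}{\rho_k}.$$
These functions are convex, $1$-Lipschitz, and vanish at $o$. The difference $F_k(y_k)-F_k(z_k)$ is at most the largest of the numerators. So the choice of $z_k$ gives
\begin{equation}\label{key}
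\max_l b_l+D\ge1\quad\text{on }Y'.
\end{equation}

\item We claim that each $b_l$ is invariant. The segments $[z_k,p_{l,k}]$ converge to a unit speed ray $\gamma$ in $Y'$ starting at $o$. Convexity of $D_k$ gives
$$D(\gamma(t))\le1+t\lim_\omega\frac{D_k(p_{l,k})}{d_k(z_k,p_{l,k})}=1,$$
so $\Gamma$ fixes the endpoint of $\gamma$. The triangle inequality and the CAT(0) inequality in the triangles $(z_k,y_k,p_{l,k})$ give
$$t+b_l(y)\le d(y,\gamma(t))\le\sqrt{t^2+2t\,b_l(y)+d(y,o)^2}.$$
Letting $t\to\infty$, we see that $b_l$ is the Busemann function of $\gamma$. Hence $b_l(gy)-b_l(y)$ is independent of $y$ and defines a homomorphism $\Gamma\to\R$, which must be trivial.

\item Put $\beta=\max_lb_l$. If $\beta$ took a value $-\eps<0$, the projection of $o$ onto the invariant set $\{\beta\le-\eps\}$ would contradict \eqref{key}. So $\beta\ge0$. Projecting an arbitrary point onto $\{\beta\le0\}$, which contains $o$, and using \eqref{key} again, we get $D\ge1$ on $Y'$. Finally, let $q_j'\in Y'$ be represented by the points of $[z_k,q_{j,k}]$ at $d_k$-distance $\rho_k$ from $z_k$. For $l\ne j$, convexity gives
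$$b_l(q_j')\le\frac{d(q_j,p_l)-d(z,p_l)}{d(z,q_j)}<0.$$
So $(b_l,q'_l)$ is an invariant $r$-frame on $Y'$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{add}(1)]
We may assume that $\dim Y$ is finite, so that each $\delta(A_i)$ is finite. Put $\Gamma=A_1\times\dots\times A_m$. We prove by induction on $m\ge0$ that if some limit of $Y$ has a $\Gamma$-invariant $r$-frame, then
$$\dim Y\ge r+\sum_i\delta(A_i).$$
The theorem is the case $r=0$. For $m=0$ the assertion follows from Lemmas~\ref{dim} and~\ref{lim}.

Let $m\ge1$. By Proposition~\ref{zoom}, there is a limit $Y'$ with an invariant $r$-frame and $\inf D_\Gamma>0$. Then $\inf_{Y'}D_{A_i}>0$ for some $i$. Indeed, suppose not, and let $\eps>0$. The closed convex set $\{D_{A_1}\le\eps,\dots,D_{A_{i-1}}\le\eps\}$ is $A_i$-invariant, so if it is nonempty, projection shows that it meets $\{D_{A_i}\le\eps\}$. By induction on $i$ we get $\inf D_\Gamma\le\eps$ for every $\eps$, a contradiction.

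Say $i=1$, and put $H=A_2\times\dots\times A_m$. Proposition~\ref{split} gives a limit $Z\times T$ of $Y'$, where $Z^{A_1}=\emptyset$ and $T$ has an $H$-invariant $r$-frame. By definition $\dim Z\ge\delta(A_1)$, so $Z$ has a $\delta(A_1)$-frame. This frame is $H$-invariant because $H$ acts trivially on $Z$. By Lemma~\ref{prod}, $Z\times T$ has an $H$-invariant $(r+\delta(A_1))$-frame. Since $Z\times T$ is a limit of the $H$-space $Y$, the induction hypothesis concludes the proof.
\end{proof}

\section{Property \FW{n}}

We now prove Theorem~\ref{add}(2), and then Theorem~\ref{main}. Groups are no longer assumed to be finitely generated.

Let $Y$ be a CAT(0) cube complex of finite dimension $n$. It is a Hadamard space of dimension $n$. We regard halfspaces as sets of vertices. Two halfspaces, or their hyperplanes, are {\it transverse} if all four intersections formed from them and their complements are nonempty. We recall the following from \cite{Sageev} and \cite[Section~2]{CS}.
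\begin{itemize}
\item The largest size of a family of pairwise transverse hyperplanes is $n$.
\item The combinatorial distance $d_1$ between two vertices is the number of hyperplanes separating them, and $d\le d_1\le\sqrt n\,d$.
\item Every invariant set of hyperplanes defines a {\it restriction quotient}. This is a CAT(0) cube complex onto which $Y$ maps equivariantly. Its hyperplanes are those of the given set, with the same separation and transversality relations.
\end{itemize}
An automorphism $g$ {\it skewers} a halfspace $h$ if $g^kh\subsetneq h$ for some integer $k\ne0$. It then also skewers the complement of $h$. As $d_1$ is finite, the halfspaces $g^{kj}h$ ($j\in\Z$) have empty intersection, and their union contains every vertex.

\begin{lemma}\label{skew}
Let $g$ be an automorphism of $Y$.
\begin{enumerate}
\item If $g$ skewers $h$ and a nonzero power of $g$ preserves $h'$, then $h$ and $h'$ are transverse.
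\item The halfspaces skewered by $g$ form finitely many $\langle g\rangle$-orbits, all of them infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ and $h'$ are not transverse, we may pass to complements and assume $h'\subset h$. Choose $k$ with $g^kh\subsetneq h$ and $g^kh'=h'$. Then $h'\subset\bigcap_jg^{kj}h=\emptyset$, which is absurd. This proves (1).

For (2), fix a vertex $v$. If $g$ skewers $h$, then $\langle g\rangle v$ meets both $h$ and its complement. So some $\langle g\rangle$-translate of $h$ is bounded by one of the finitely many hyperplanes separating $v$ from $gv$. The orbit of $h$ is clearly infinite.
\end{proof}

For finitely generated groups, the next lemma is due to Sageev \cite{Sageev}. We combine a quantitative form of his result with Helly's theorem.

\begin{lemma}\label{sageev}
If a group $A$ of uncountable cofinality acts on $Y$ without a fixed point, then some element of $A$ skewers a halfspace.
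\end{lemma}

\begin{proof}
Suppose that no element does, and fix a vertex $v$. By uncountable cofinality, $A$ is generated by $S=\{s:d_1(sv,v)\le R\}$ for some $R$. Let $H$ be generated by at most $n+1$ elements of $S$, and let $g\in H$. Writing $g$ as a word in these generators, we see that the halfspaces containing $v$ but not $gv$ lie in at most $2(n+1)R$ orbits of $H$. Any two of these halfspaces are nested or transverse, and two distinct ones in the same orbit cannot be nested. So each orbit contributes at most $n$ of them, and $d_1(v,gv)\le2n(n+1)R$.

Hence $H$ fixes a point within distance $2n(n+1)R$ of $v$. By Lemma~\ref{helly}, the elements of $S$ have a common fixed point, a contradiction.
\end{proof}

Recall that an action on a space $Z$ of a subgroup of finite index $k$ induces an action of the whole group on $Z^k$, which has unbounded orbits if the original action does. Induction from dihedral actions is used in \cite{Gen} in the same way as below.

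\begin{lemma}\label{count}
Let $\Gamma=A_1\times\dots\times A_m$, where each $A_j$ has finite abelianisation. Let $\Lambda=\Lambda_1\times\dots\times\Lambda_m$, where $\Lambda_j$ is normal of finite index in $A_j$. Let $\chi\colon\Lambda\to\Z$ be a homomorphism whose support $J=\{j:\chi|_{\Lambda_j}\ne0\}$ has at least two elements. Then the $\Gamma$-orbit of the line $\Q\chi\subset\Hom(\Lambda,\Q)$ contains at least $\sum_{j\in J}\dc(A_j)$ lines.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on $\Hom(\Lambda,\Q)=\bigoplus_j\Hom(\Lambda_j,\Q)$ through a finite quotient, so an element preserving a line acts on it by $\pm1$. For $j\in J$, put $\chi_j=\chi|_{\Lambda_j}$. Let $N_j$ and $L_j$ be the sizes of the $A_j$-orbits of $\chi_j$ and of $\Q\chi_j$.

The stabiliser $P_j\le A_j$ of $\Q\chi_j$ normalises $\ker\chi_j$, and $P_j/\ker\chi_j$ contains the infinite cyclic group $\Lambda_j/\ker\chi_j$ with finite index. Thus $P_j$ maps onto $\Z$ or $D_\infty$, and so acts on the simplicial line with unbounded orbits. Inducing to $A_j$, we obtain $\dc(A_j)\le L_j$. If $N_j=1$, then $P_j=A_j$ and the cyclic subgroup above is central, so the transfer gives a nontrivial homomorphism $A_j\to\Z$. Hence $N_j\ge2$ for all $j\in J$, and
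$$|\Gamma\chi|=\prod_{j\in J}N_j\ge\sum_{j\in J}N_j.$$
If $-\chi\notin\Gamma\chi$, the number of lines is $|\Gamma\chi|\ge\sum L_j$. If $-\chi\in\Gamma\chi$, then $N_j=2L_j$ for all $j\in J$, and the number of lines is $|\Gamma\chi|/2\ge\sum L_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{add}(2)]
Put $\Gamma=\prod_jA_j$ and $H_i=\prod_{j\ne i}A_j$. By Lemma~\ref{sageev}, we can choose $a_i\in A_i$ skewering a halfspace $h_i$. Every halfspace in $\Gamma h_i$ is then skewered by an element of $A_i$. Let $I$ be the set of indices $i$ for which the orbit $H_ih_i$ is finite. We construct a large family of pairwise transverse halfspaces.

\begin{itemize}
\item Let $i\in I$. The group $A_i$ has unbounded orbits on the restriction quotient defined by the hyperplanes of $A_ih_i$. So $A_ih_i$ contains a family $\mathcal F_i$ of $\dc(A_i)$ pairwise transverse halfspaces. Each of them has a finite $H_i$-orbit. By Lemma~\ref{skew}(1), each of them is transverse to every halfspace in $\Gamma h_j$, for every $j\ne i$.

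\item Let $i\notin I$. Since $H_i$ centralises $a_i$, Lemma~\ref{skew}(2) shows that the stabiliser $P'\le H_i$ of the set $\langle a_i\rangle h_i$ has finite index. Each $g\in P'$ acts on this set as a power $a_i^{t(g)}$. The homomorphism $t\colon P'\to\Z$ is nonzero, as $H_ih_i$ is infinite. Choose $b\in P'$ such that $t(b)$ generates its image. Then $b$ skewers $h_i$. Since $A_i$ centralises $b$, the stabiliser $P\le A_i$ of $\langle b\rangle h_i$ has finite index too. Every $g\in P\times P'$ acts on $\langle b\rangle h_i$ as a power $b^{\chi^i(g)}$. This defines a homomorphism $\chi^i\colon P\times P'\to\Z$ such that
$$gh_i=h_i\ \text{ if }\chi^i(g)=0,\qquad g\text{ skewers }h_i\ \text{ if }\chi^i(g)\ne0.$$

\item Choose $\Lambda$ as in Lemma~\ref{count}, contained in the domain of $\chi^i$ for every $i\notin I$, and restrict these homomorphisms to $\Lambda$. Considering powers of $a_i$ and of $b$, we see that the support of $\chi^i$ contains $i$ and at least one other index. Let $\mathcal L$ be the set of lines spanned by the homomorphisms $g\chi^i$, for $g\in\Gamma$ and $i\notin I$. The support is constant on each $\Gamma$-orbit in $\mathcal L$, and these supports cover the complement of $I$. Lemma~\ref{count}, applied to each orbit, gives
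$$|\mathcal L|\ge\sum_{i\notin I}\dc(A_i).$$

\item For each line in $\mathcal L$, choose a pair $(g,i)$ such that $g\chi^i$ spans it, and take the halfspace $gh_i$. An element of $\Lambda$ preserves $gh_i$ if it lies in the kernel of $g\chi^i$, and skewers $gh_i$ otherwise. For two non-proportional homomorphisms $\Lambda\to\Z$, there is an element in the kernel of the first but not of the second. So by Lemma~\ref{skew}(1), we obtain a family $\mathcal F$ of $|\mathcal L|$ pairwise transverse halfspaces.
\end{itemize}
By the first step, the union of $\mathcal F$ and the families $\mathcal F_i$ ($i\in I$) is disjoint and pairwise transverse. Hence $\dim Y\ge\sum_i\dc(A_i)$.
\end{proof}

We return to wreath products, treating both kinds of spaces together.

\begin{proposition}\label{rel}
Let $G=A\wr_XB$ and $m$ be as in Theorem~\ref{main}, and assume \eqref{star}. Let $Y$ be a $G$-space of finite dimension $n$ with $Y^B\ne\emptyset$. Suppose that one of the following holds:
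\begin{itemize}
\item $G$ acts by automorphisms of a CAT(0) cube complex $Y$, and $n<m\,\dc(A)$;
\item $A$ is finitely generated, and $n<m\,\delta(A)$.
\end{itemize}
Then $Y^G\ne\emptyset$.
\end{proposition}

\begin{proof}
The assumed inequality remains true when $m$ is replaced by $m'=\min\{m,n+1\}$. Let $x\in X$, and choose $m'$ points in its orbit. By Theorem~\ref{add}, one of the corresponding copies of $A$ has a fixed point. These copies are conjugate to $A_x$, so $Y^{A_x}\ne\emptyset$.

Let $p\in Y^B$. The distance $d(p,Y^{A_x})$ depends only on the orbit of $x$, so it is bounded by some $R$. Thus every element of every $A_x$ moves $p$ by at most $2R$. The product of any $n+1$ or fewer of the groups $A_x$ moves $p$ by at most $2(n+1)R$, and so fixes a point within that distance of $p$. By Lemma~\ref{helly}, the group $W=A^{(X)}$ has a fixed point. The set $Y^W$ is $B$-invariant, so the projection of $p$ onto it is fixed by $G$.
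\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $A$ has \FW{\lfloor n/m\rfloor} exactly when $n<m\,\dc(A)$, and it has \FC{\lfloor n/m\rfloor} exactly when $n<m\,\delta(A)$. If $A$ is countable and \eqref{star} holds, then $A$ is finitely generated. So in both cases Proposition~\ref{rel} shows that the conditions are sufficient.

Conversely, suppose that $G$ has \FW{n}, respectively \FC{n}. Then so does its quotient $B$. Moreover $G$ has (FA), which implies \eqref{star} as in \cite{CK,LS}. Indeed, a strictly increasing exhaustion of $X$ by invariant subsets $X_k$, or of $A$ by subgroups $A^k$, would give one of $G$ by the subgroups $A\wr_{X_k}B$, or $A^k\wr_XB$. Also $G$ maps onto the abelianisation of $A$. If this were infinite, it would have a countably infinite quotient, which is either not finitely generated or maps onto $\Z$, contradicting (FA).

Finally, suppose that $m$ is finite and that $A$ acts without a fixed point on a CAT(0) cube complex, respectively a Hadamard space, $Z$ of dimension at most $n/m$. Let $O\subset X$ be an orbit of size $m$. The quotient $A\wr_OB$ of $G$ acts on $Z^O$, with $A_x$ acting on the coordinate $x$ and $B$ permuting the coordinates. This space has dimension at most $n$ and there is no fixed point, a contradiction.
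\end{proof}

\section{Hereditary Properties \FW{n} and \FC{n}}

When all orbits are infinite, Proposition~\ref{rel} holds in every finite dimension. This allows us to apply it to induced actions.

\begin{proof}[Proof of Theorem \ref{her}]
If $G$ has the hereditary property, then \eqref{star} holds by Theorem~\ref{main}. Each finite index subgroup $C$ of $B$ is a quotient of the finite index subgroup $A^{(X)}\rtimes C$ of $G$, so $B$ has the hereditary property.

For the converse, let $H$ have finite index in $G$ and act on a space $Y$ of the relevant kind, with $\dim Y\le n$. It suffices to find a bounded orbit, so we may replace $H$ by its normal core. Consider the induced action of $G$ on the product of $[G:H]$ copies of $Y$. The subgroup $H$ acts on this product factor by factor, and on one factor it acts by the given action. By hypothesis $B\cap H$ fixes a point in each factor. So $B$ has a finite orbit in the product, hence a fixed point. By Proposition~\ref{rel} with $m=\infty$, the group $G$ fixes a point of the product. Therefore $H$ fixes a point of $Y$.
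\end{proof}

\begin{proof}[Proof of Corollary \ref{branch}]
Let $G$ be a finitely generated branch group. If a finite index subgroup maps onto $\Z$, then induction gives an action of $G$ without a fixed point on a Euclidean space.

Suppose that no such subgroup exists, and let $Y$ be a finite-dimensional $G$-space. By the definition of a branch group, $G$ has a finite index subgroup $A_1\times\dots\times A_m$ with $m>\dim Y$ and with the $A_i$ pairwise conjugate, namely the rigid stabiliser of a sufficiently deep level. Each $A_i$ is a quotient of this subgroup, so it is finitely generated and has finite abelianisation. By Theorem~\ref{add}(1), one of the $A_i$ has a fixed point, and hence all of them do. Their product then has bounded orbits. So does $G$, which therefore fixes a point.
\end{proof}

\end{document}
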